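\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Pm}{{\mathbb P}}
\newcommand{\Em}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\one}{{\bf 1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Noisy imitation and the selection of the growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Perla-Tonetti model with Brownian shocks is a mean-field game of optimal stopping in which a firm may pay to copy a randomly chosen competitor. The density of the firms solves a forward heat equation and the value function solves a backward one, both to the right of a common free boundary. This system has a continuum of balanced growth paths. Luttmer proposed that, in economies of this kind, a bounded initial distribution of productivities selects the slowest path. We prove this for forward-looking firms, with no smallness or largeness assumption on the parameters. In every equilibrium, the density converges to the critical profile and the free boundary is located at $c_*t-r\log t+b_\infty+o(1)$. The coefficient $r$ is explicit and is strictly larger than Bramson's. We also construct an equilibrium when all firms are initially identical.
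\end{abstract}

\section{Introduction and main result}

In the model of Perla and Tonetti~\cite{PT}, an economy grows because its least productive firms abandon their technology and imitate better ones. We consider its continuous time version~\cite{BPT,PTW}, in which the log-productivity $x\in\Rm$ of each firm performs a Brownian motion. A firm imitates when $x$ falls to a threshold $b(t)$, which we call the adoption front. The unknowns are this front, the density $\psi(t,x)$ of the firms, and the value function $V(t,x)$.

We normalize the diffusivity to be one, denote the discount rate by $\rho$, and set
\[
D=\rho-1,\qquad w(t,x)=De^{-x}V_x(t,x).
\]
In these variables, the model consists of a forward and a backward Dirichlet problem,
\be\label{sys}
\begin{aligned}
&\psi_t=\psi_{xx}+S(t)\psi,&& \psi(t,b(t))=0,\qquad S(t)=\psi_x(t,b(t)),\\
&w_t+w_{xx}+2w_x+D(1-w)=0,\qquad&& w(t,b(t))=0,\qquad 0\le w\le 1,
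\end{aligned}
\ee
for $t>0$ and $x>b(t)$. The initial condition for $\psi$ is a probability measure $\psi_0$. The front is determined by the requirement that the pay-off of imitating at $b(t)$ equals its cost:
\be\label{match}
I(t):=\frac1D\int_{b(t)}^\infty e^xw(t,x)F(t,x)dx=\cC(t):=\zeta_0e^{b(t)}+\zeta_1Y(t),\qquad t>0.
\ee
Here, $F(t,x)=\int_x^\infty\psi(t,x')dx'$, and $Y(t)=\int e^x\psi(t,x)dx$ is the total output. Our only assumptions on the parameters are
\be\label{par}
D>0,\qquad \zeta_0,\zeta_1\ge0,\qquad \zeta:=\zeta_0+\zeta_1>0,\qquad \gamma:=1-\zeta_1D>0.
\ee
The first says that a firm that never imitates has a finite value. The last is necessary for (\ref{match}), since $I<Y/D$.

Let us say what we mean by a solution. Let $X_t=X_0+\sqrt2B_t$, where $B$ is a standard Brownian motion and $X_0$ is independent of $B$, with law $\psi_0$. A curve $b$ is {\it admissible} if it is locally Lipschitz on $(0,\infty)$, satisfies $|b(t)|\le C(1+t)$ for some $C$, and
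\[
m(t):=\Pm\big(X_s>b(s)\hbox{ for all $0<s\le t$}\big)>0\quad\hbox{for all $t>0$}.
\]
For such a curve, $\psi(t,\cdot)$ is the density of $X_t$ conditioned on this event, and
\be\label{wrep}
w(t,x)=\Pm\big(x+2s+\sqrt2B_s>b(t+s)\hbox{ for all $0\le s\le{\bf e}$}\big),
\ee
where ${\bf e}$ is an independent exponential time of rate $D$. These two functions solve (\ref{sys}). An {\it equilibrium} is an admissible curve for which (\ref{match}) holds.

\subsection{Existence of traveling waves}

A balanced growth path is a solution with $b(t)=ct$, $\psi=\Psi(x-ct)$ and a finite output. To describe these solutions, let $\nu(c)$ be the positive root of $\nu^2+(c-2)\nu=D$, set $p_0(c)=\nu(c)/D$, and define
\be\label{Phi}
\Phi_-(c)=\frac{\zeta c^2}{4}-\frac{\gamma c^2}{(c-2)^2},\qquad \Phi_+(c)=1+p_0(c)+\zeta_0(\rho-c),\qquad \Phi=\Phi_-+\Phi_+.
\ee
The next statement is of a kind familiar in the economics literature. We verify it in Appendix~\ref{app-bgp}.

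\begin{prop}\label{prop-bgp}
The function $\Phi$ has exactly one zero $c_*$ in $(2,\infty)$, and $\Phi'(c_*)>0$. A balanced growth path with speed $c$ exists if and only if $c\ge c_*$. For $c=c_*$, its profile is
\[
\psi_*(z)=\frac{c_*^2}{4}ze^{-c_*z/2},\qquad z>0.
\]
\end{prop}

\subsection{The selected growth rate}

Thus, the parameters alone do not determine how fast the economy grows. Luttmer~\cite{Lut07,Lut12} proposed that in models of noise and imitation the slowest path is the one reached from a bounded initial distribution, and confirmed this in simple examples. To our knowledge, this principle has not been proved in a model where the front is chosen by forward-looking firms. The difficulty is that (\ref{match}) depends on the whole past of $b$ through $F$, and on its whole future through $w$. Our main result settles the question for (\ref{sys})-(\ref{match}). We set
\be\label{r}
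\Lambda(c)=\zeta+\frac{16\gamma(c-1)}{(c-2)^4},\qquad r=\frac{3\Lambda(c_*)}{2\Phi'(c_*)}.
\ee

\begin{thm}\label{thm-main}
Assume (\ref{par}), and let $\psi_0$ be a compactly supported probability measure. For every equilibrium $b$, there is $b_\infty\in\Rm$ such that, as $t\to+\infty$,
\be\label{front}
b(t)=c_*t-r\log t+b_\infty+o(1),
\ee
and
\be\label{profile}
\int_0^\infty e^z\big|\psi(t,b(t)+z)-\psi_*(z)\big|dz\to0.
\ee
In particular, $t^re^{-c_*t}Y(t)$ has a positive limit.
\end{thm}

\begin{thm}\label{thm-exist}
Assume (\ref{par}). If $\psi_0$ is a point mass, then an equilibrium exists.
\end{thm}

A Fisher-KPP front with speed $c_*$ has the delay $(3/c_*)\log t$, see~\cite{Bramson}. Since $\Phi_+'<0$ and $\Phi_-'<c\Lambda/2$, we always have $r>3/c_*$. The lag is therefore strictly larger when the firms choose how much to imitate.

The proof adapts the idea used by H.~Berestycki, Novikov, Roquejoffre and Ryzhik~\cite{BNRR} for the Lucas-Moll system. They describe the optimal strategy by a single front, on which an exponentially weighted pay-off of the form (\ref{match}) takes a fixed value. They then use the monotone dependence of the forward dynamics on that front to compare the density with explicit solutions of a Dirichlet heat equation in a moving frame. In their regime, the front runs far ahead of the agents, so that $w$ may be replaced by $1$ in the pay-off. Here, this replacement would change the speed. The new step is to differentiate the pay-off in time. This turns (\ref{match}) into an equation for $b$ that is monotone both in the past and in the future of the front.

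Let us state the limits of these results. Theorem~\ref{thm-main} concerns equilibria with an admissible front. We do not prove uniqueness, nor existence for initial conditions other than a point mass. We also keep the discount rate constant, so the general equilibrium feedback on interest rates and wages in~\cite{Lut07,PTW} is not covered.

{\bf Organization of the paper.} Section~\ref{sec-origins} explains the model and reviews related work. Section~\ref{sec-basic} contains the equation for the front and its comparison principle. We prove Theorem~\ref{thm-main} in Section~\ref{sec-spread} and Theorem~\ref{thm-exist} in Section~\ref{sec-exist}. Two computations are left to the appendices.

\section{Origins of the problem and previous results}\label{sec-origins}

\subsection{The dynamics of firms and the value function}

There is a unit mass of firms. A firm at $x$ earns the flow $e^x$, and between imitations it moves as the process $X_t$. A constant drift can be removed by passing to a moving frame and changing $\rho$. At any time, the firm may pay $\cC(t)$ and replace $x$ by a draw from $\psi(t,\cdot)$. If all firms do so at the threshold $b(t)$, they leave through the front at the rate $S(t)$ and reappear with the density $\psi$. This is the first equation in (\ref{sys}).

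The threshold is optimal when the value function satisfies the Bellman equation, together with the smooth pasting and value matching conditions:
\be\label{V}
\rho V=V_t+V_{xx}+e^x\ \hbox{ for $x>b(t)$},\qquad V_x(t,b(t))=0,\qquad V(t,b(t))=\int V\psi\,dx-\cC(t).
\ee
Appendix~\ref{app-deriv} connects (\ref{V}) to (\ref{sys})-(\ref{match}). The cost has to scale with the economy. The choice $\zeta_1=0$ ties it to the threshold, as in~\cite{BPT}. The choice $\zeta_0=0$ ties it to the output, and is a reduced form of a cost paid in labor, as in~\cite{PTW}.

\subsection{Previous results}

The long time behavior is understood when the optimization is removed. If $b$ is a given line, then $\psi$ converges to the minimal quasi-stationary distribution of a Brownian motion with drift~\cite{MSM}. Given curved boundaries are treated in~\cite{BBHR}. If instead the rate $S$ is a given constant, one obtains the free boundary problem of the $N$-BBM process, for which existence is proved in~\cite{BBP} and convergence in~\cite{BPTo}. See~\cite{BBH} for the economic use of such equations.

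Less is known with optimization. The survey~\cite{ABLLM} presents several growth models as mean-field games. In the Lucas-Moll model~\cite{LM}, the agents choose a search intensity rather than a stopping time. Its traveling waves were constructed in~\cite{PRV,PR}, and the variable $w$ comes from Porretta and Rossi~\cite{PR}. The closest work to ours is~\cite{BNRR}, which locates the fronts of that model up to $o(t)$ in a regime that has no balanced growth path. General existence results for mean-field games of optimal stopping are given in~\cite{Bertucci,CDD}, and the long time behavior of discounted potential games on a torus is studied in~\cite{Hofer}. These do not address the selection of a speed.

\section{Basic properties of the solutions}\label{sec-basic}

From now on, $\psi_0$ has compact support, and $a$ denotes the maximum of that support.

\subsection{An equation for the adoption front}

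To an admissible curve we associate three functions of time,
\[
S[b]=\psi_x(t,b(t)),\qquad y[b]=e^{-b(t)}Y(t),\qquad p[b]=\frac1Dw_x(t,b(t)),
\]
and their combination
\be\label{H}
\cH[b]=1+\zeta_0\rho+p[b]+\zeta S[b]-\gamma y[b].
\ee
The function $\phi=m\psi$ solves the heat equation for $x>b(t)$, vanishes on the front, and lies below the solution on the whole line. In particular, it has Gaussian tails, and $mY\le e^{a+t}$. We will use the fact that, almost surely, a Brownian path that meets a locally Lipschitz curve during a given time interval also goes strictly below it during that interval.

\begin{lem}\label{lem-cont}
The functions $S[b]$, $y[b]$ and $p[b]$ are continuous on $(0,\infty)$. Suppose that $\psi_0=\delta_0$, and that admissible curves $b_n$ converge locally uniformly to an admissible curve $b$, with locally uniform Lipschitz bounds. If they all lie below a continuous function on $[0,\infty)$ that is negative at $t=0$, then $\cH[b_n]\to\cH[b]$ locally uniformly on $(0,\infty)$.
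\end{lem}
{\bf Proof.} In the variable $z=x-b(t)$, both $\phi$ and $w$ solve Dirichlet problems on the half-line with a locally bounded drift. The $W^{2,1}_q$ estimates~\cite{LSU} bound these functions and their first $z$-derivatives in a H\"older norm up to $z=0$, locally in $t>0$. This gives the first claim. For the second, the indicators of the events that define $\phi$ and $w$ converge almost surely. The same estimates then give the convergence of the boundary derivatives, and the Gaussian bound gives that of $y$.~$\Box$

\begin{prop}\label{prop-eq}
For every admissible curve, we have, almost everywhere,
\be\label{ident}
\dot y=(1-\dot b)y+S(y-1),\qquad \frac{d}{dt}\Big[e^{-\rho t}m(I-\cC)\Big]=e^{b-\rho t}m\big(\cH[b]-\zeta_0\dot b\big).
\ee
Moreover, $e^{-\rho t}m(I-\cC)\to0$ as $t\to+\infty$. Thus, $b$ is an equilibrium if and only if
\be\label{eq}
\zeta_0\dot b=\cH[b]\quad\hbox{almost everywhere.}
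\ee
\end{prop}
{\bf Proof.} Integrating the heat equation for $\phi$ against $1$ and $e^x$ gives $\dot m=-Sm$ and $\dot Y=Y+S(Y-e^b)$. The first identity follows, as does
\[
(\rho+S)\cC-\dot\cC=\zeta_0e^b(\rho+S-\dot b)+\zeta_1(DY+Se^b).
\]
The functions $v=e^xw/D$ and $G=mF$ satisfy $v_t=\rho v-v_{xx}-e^x$ and $G_t=G_{xx}$. On the front, we have $v=0$, $v_x=e^bp$, $G=m$ and $G_x=0$. Since $mI=\int_b^\infty vG\,dx$, two integrations by parts give
\[
\frac{d}{dt}(mI)=\rho mI+me^bp-\int_b^\infty e^xG\,dx=\rho mI+me^b(1+p-y).
\]
These two formulas yield the second identity. Finally, $mI$ and $m\cC$ are bounded by a multiple of $mY\le e^{a+t}$, and $\rho>1$.~$\Box$

We call an admissible curve a {\it sub-solution} if $\zeta_0\dot b\ge\cH[b]$ almost everywhere. As $\cH[b]$ is continuous, averaging this inequality over $[t,s]$ shows that, for a sub-solution,
\be\label{touch}
b(s)\le b(t)+c'(s-t)+o(s-t)\ \hbox{ as $s\downarrow t$}\quad\Longrightarrow\quad\cH[b](t)\le\zeta_0c'.
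\ee
For an equilibrium, (\ref{touch}) also holds with both inequalities reversed.

\subsection{Monotonicity with respect to the front}

For finite measures on $\Rm$, we write $\mu_1\preceq\mu_2$ if $\mu_1\otimes\mu_2-\mu_2\otimes\mu_1$ is non-negative on $\{x<x'\}$. This is the likelihood ratio order, and it does not depend on normalization. It holds if the support of $\mu_1$ lies to the left of that of $\mu_2$. For continuous densities $f_i$ that are positive exactly on $(x_i,\infty)$, it means that $x_1\le x_2$ and $f_2/f_1$ is non-decreasing. For probability measures, it implies that $\int g\,d\mu_1\le\int g\,d\mu_2$ when $g$ is non-decreasing. The next lemma is a standard consequence of total positivity~\cite{Karlin}.

\begin{lem}\label{lem-lr}
Let $b_1\le b_2$ be locally Lipschitz on $(T,t]$; we allow $b_1\equiv-\infty$. Let $P_1=0$, and let $P_2(s,x)$ be continuous and non-decreasing in $x\ge b_2(s)$, with $|P_2|\le C(1+|x|)$. Let $\mu_1\preceq\mu_2$, where $\mu_2$ has Gaussian tails if $P_2\not\equiv0$. Then the measures
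\be\label{fk}
\phi_i(t,dx)=\int\Em\Big[e^{\int_T^tP_i(s,X_s)ds};\ X>b_i\hbox{ on $(T,t]$},\ X_t\in dx\,\Big|\,X_T=x_0\Big]\mu_i(dx_0)
\ee
satisfy $\phi_1(t)\preceq\phi_2(t)$.
\end{lem}
{\bf Proof.} Let $G$ be a Gaussian kernel, and $f_i=G*\mu_i$. For $u<u'$, the quantity $f_1(u)f_2(u')-f_2(u)f_1(u')$ is the integral of
\[
G(u-x)G(u'-x')-G(u-x')G(u'-x)\ge0
\]
over $\{x<x'\}$ against $\mu_1\otimes\mu_2-\mu_2\otimes\mu_1$. Hence, the heat flow preserves the order. So does the multiplication of the $i$-th measure by $\one(x>b_i(s))e^{hP_i(s,x)}$, for $h>0$. This proves the claim when the constraint in (\ref{fk}) is imposed only on a dyadic grid and the time integral is replaced by a Riemann sum. These approximations converge in total variation, by dominated convergence.~$\Box$

For an integrable function $f\ge0$ on $[0,\infty)$ with $f(0)=0$, let us write $S(f)=f'(0)/\int f$ and $y(f)=\int e^zf/\int f$. Then
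\be\label{Sy}
f_1\preceq f_2\quad\Longrightarrow\quad S(f_1)\ge S(f_2),\qquad y(f_1)\le y(f_2).
\ee
To get the first inequality, integrate $f_1(z)f_2(z')\ge f_2(z)f_1(z')$ over $z'>z$, divide by $z$ and let $z\to0$.

\begin{prop}\label{prop-comp}
Let $b_1$ and $b_2$ be admissible for the initial conditions $\psi_0^1\preceq\psi_0^2$, respectively, and let $b_1(t)=b_2(t)$. If $b_1\le b_2$ on $(0,t]$, then $S[b_1](t)\ge S[b_2](t)$ and $y[b_1](t)\le y[b_2](t)$. If $b_1\le b_2$ on $[t,\infty)$, then $p[b_1](t)\ge p[b_2](t)$. If both hold, then $\cH[b_1](t)\ge\cH[b_2](t)$.
\end{prop}
{\bf Proof.} The first claim follows from Lemma~\ref{lem-lr} and (\ref{Sy}), and the second from (\ref{wrep}).~$\Box$

\subsection{Comparison with straight lines}

Let us introduce the profiles
\[
\Gamma_{c,R}(z)=z_+\exp\Big(-\frac{cz}{2}-\frac{z^2}{4R}\Big),\qquad 0<R\le\infty.
\]

\begin{lem}\label{lem-exp}
Let $R\ge1$, $0\le\eps\le1$, and $f=ze^{-cz/2+g(z)}$, where $|g+z^2/(4R)|\le\eps z^2$ and $g\le1+(c-2)z/4$. Then, uniformly for $c$ in compact subsets of $(2,\infty)$,
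\[
\zeta S(f)-\gamma y(f)=\Phi_-(c)+\frac{3\Lambda(c)}{2R}+O(\eps+R^{-2}).
\]
\end{lem}
{\bf Proof.} We have $|e^g-1+z^2/(4R)|\le C(\eps+R^{-2})(z^2+z^4)e^{(c-2)z/4}$. Therefore, for $\lambda=c/2$ and for $\lambda=c/2-1$,
\[
\int_0^\infty ze^{-\lambda z+g}dz=\frac1{\lambda^2}-\frac{3}{2R\lambda^4}+O(\eps+R^{-2}).
\]
These integrals are bounded from below, since $g\ge-2z^2$. The reciprocal of the first is $S(f)$, and the ratio of the second to the first is $y(f)$. Expanding both gives the result.~$\Box$

\begin{lem}\label{lem-lines}
Let $b$ be admissible, $t>0$, $c>2$ and $c'\in\Rm$.\\
(i) Suppose that $b(s)\le b(t)-c(t-s)$ for $0<s<t$, that $b(t)-ct\ge a$, and that $b(s)\le b(t)+c'(s-t)$ for $s>t$. Then
\[
\cH[b](t)-\zeta_0c'\ge\Phi_-(c)+\Phi_+(c').
\]
(ii) If $0<R\le t$ and $b(s)\ge x_0-c(t-s)$ for $t-R<s\le t$, then $\Gamma_{c,R}(\cdot-x_0)\preceq\psi(t)$.\\
(iii) If the assumption in (ii) holds with $x_0=b(t)$ and $R\ge1$, and $b(s)\ge b(t)+c'(s-t)$ for $s>t$, then $p[b](t)\le p_0(c')$ and, with a constant $C$ that is locally uniform in $c$,
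\[
\cH[b](t)-\zeta_0c'\le\Phi_-(c)+\Phi_+(c')+\frac{3\Lambda(c)}{2R}+\frac{C}{R^2}-\big(p_0(c')-p[b](t)\big).
\]
\end{lem}
{\bf Proof.} For a line of slope $c'$, we have $w=1-e^{-\nu(c')z}$, where $z$ is the distance to the line. Hence, $p=p_0(c')$ for that line.

In (i), the function $e^{-c^2s/4}\Gamma_{c,\infty}(x-b(t)+c(t-s))$ solves the heat equation above the line of slope $c$. At $s=0$, it is supported to the right of $\psi_0$. By Lemma~\ref{lem-lr}, we get $\psi(t)\preceq\Gamma_{c,\infty}(\cdot-b(t))$. Now (i) follows from (\ref{Sy}) and $p[b](t)\ge p_0(c')$.

In (ii), we may assume that $R<t$, by passing to a limit. The distance from $X$ to a line of slope $c$, killed at zero, has the transition density
\be\label{q}
q^c_s(z_0,z)=\frac{1}{\sqrt{\pi s}}\exp\Big(-\frac{c(z-z_0)}2-\frac{c^2s}4-\frac{z^2+z_0^2}{4s}\Big)\sinh\frac{zz_0}{2s}.
\ee
We apply Lemma~\ref{lem-lr} on $(t-R,t]$, with $b_2=b$, with the line lowered by $z_0$ as $b_1$, and with the point mass at $x_0-cR$ as $\mu_1$. Dividing by $z_0$ and letting $z_0\to0$ gives (ii). Part (iii) follows from (ii), (\ref{Sy}), Lemma~\ref{lem-exp} and (\ref{wrep}).~$\Box$

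\section{Spreading of the adoption front}\label{sec-spread}

This section contains the proof of Theorem~\ref{thm-main}.

\subsection{An informal computation}

Suppose that the speed $\dot b$ varies slowly. Then (\ref{q}) suggests that the density seen from the front is close to a multiple of $\Gamma_{\dot b,t}$, while $p\approx p_0(\dot b)$. By Lemma~\ref{lem-exp}, equation (\ref{eq}) becomes
\[
\Phi(\dot b)+\frac{3\Lambda(\dot b)}{2t}\approx0.
\]
This gives $\dot b\approx c_*-r/t$, in agreement with (\ref{front}).

We do not know in advance that $\dot b$ varies slowly, so we will apply this computation to smooth curves that touch $b$. Sections~\ref{sec-lower} and~\ref{sec-upper} locate the front up to $O(1)$, and Section~\ref{sec-conv} proves the convergence. The construction of the upper barrier, Lemma~\ref{lem-barrier}, is postponed to Section~\ref{sec-barrier}.

\subsection{The lower bound on the front location}\label{sec-lower}

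\begin{prop}\label{prop-lower}
Every equilibrium satisfies $b(t)\ge c_*t-r\log(1+t)-C$ for some $C$.
\end{prop}
{\bf Proof.} We first show that $\underline c:=\liminf_{t\to\infty}b(t)/t\ge c_*$. If not, there are $c>\max(2,\underline c)$ and $c'<\underline c$ such that $\Phi_-(c)+\Phi_+(c')<0$. Indeed, if $\underline c>2$, we take both close to $\underline c$. Otherwise, we fix $c'$ and take $c$ close to $2$. For $T>0$, set
\[
\beta(t)=ct-(c-c')(t-T)_+,
\]
so that $b-\beta\to+\infty$. If $b-\beta$ attains its infimum at a time $t\ge1$, then Lemma~\ref{lem-lines}(iii) applies with $R=t$. It contradicts the reversed form of (\ref{touch}) when $t$ exceeds some $T_0$ that does not depend on $T$. Hence, for $T>T_0$, we have $b-\beta\ge\inf_{0<s\le T_0}(b(s)-cs)$. Letting $T\to\infty$ gives $\underline c\ge c$, a contradiction.

Next, for $\eta\ge0$, consider the convex curve
\[
\ell_\eta(t)=(c_*-\eta)t-r\log(1+t)+(1+t)^{-1/2}.
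\]
Suppose that $b$ is any admissible curve such that $b-\ell_\eta$ attains its infimum at a large time $t$. Then $b$ lies above the line of slope $c=\dot\ell_\eta(t)$ through $(t,b(t))$. Lemma~\ref{lem-lines}(iii) and (\ref{r}) give
\be\label{lowerbar}
\cH[b](t)-\zeta_0\dot\ell_\eta(t)\le-\Phi'(c_*)\Big(\eta+\frac{1}{2(1+t)^{3/2}}\Big)+C(\eta^2+t^{-2})<0,
\ee
provided that $0\le\eta\le\eta_0$ and $t\ge T_1$, where $\eta_0>0$ and $T_1$ depend only on the parameters. For an equilibrium, (\ref{lowerbar}) is impossible. On the other hand, $b-\ell_\eta\to+\infty$ when $\eta>0$. Thus, the infimum of $b-\ell_\eta$ equals its infimum over $(0,T_1]$. It remains to let $\eta\to0$.~$\Box$

\subsection{The upper bound on the front location}\label{sec-upper}

The expected front is convex, so its tangent lines give no upper bound, and we need a curved barrier. With $t_0\ge1$ to be chosen and $M\ge M_0:=4r$, we set
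\[
\hat t=t+t_0,\qquad\beta_0(t)=c_*t-r\log\hat t,\qquad k_M(t,z)=-\frac{z}{2\hat t}+\frac{M}{\hat t}\log\Big(1+\frac{z}{\sqrt{\hat t}}\Big),
\]
and
\[
\Theta_M(t,z)=z_+\exp\Big(-\frac{\dot\beta_0(t)z}{2}+\int_0^zk_M(t,z')dz'\Big).
\]

\begin{lem}\label{lem-barrier}
There is $L_0\ge4$ such that for all $L\ge L_0$, $M\ge M_0$ and $A\ge0$, there is $R=R(L,M,A)\ge\max(1,64M^2)$, independent of $t_0$, with the following property. Let $T\ge0$ satisfy $T+t_0\ge R$, and let $0\le\eta\le1/(2L)$. For $\tau=t-T\ge0$, set $\beta=\beta_0+\omega$, where
\[
\omega(t)=-\frac{1}{L(1+\tau)^{1/4}}+\begin{cases}\eta\tau,&A=0,\\ \eta\log(1+\tau),&A>0.\end{cases}
\]
Then there is a function $Q(t,z)\ge0$, vanishing for $z\le0$, such that
\be\label{QT}
Q(T,z)=\Big(1-\frac Az\Big)_+\Theta_M(T,z)\exp\Big(-\frac{\dot\omega(T)}{2}\int_0^ze^{-z'/L}dz'\Big),\qquad z>0,
\ee
and the following statements hold.\\
(a) Let $b$ be admissible, with $b\le K+\beta$ on $(T,\infty)$. If $\psi(t)\preceq Q(t,\cdot-K-\beta(t))$ holds at $t=T$, then it holds for all $t\ge T$. This remains true if $\beta$ and $Q$ are replaced by $\beta_0$ and $\Theta_M$.\\
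(b) Under the assumptions of (a), if $b(t)=K+\beta(t)$ at a time $t\ge T+R$, then $\cH[b](t)>\zeta_0\dot\beta(t)$.\\
(c) If $\eta=0$, then $Q(t,\cdot)/\int Q(t,z)dz\to\psi_*$ in $L^1(e^zdz)$ as $t\to+\infty$.
\end{lem}

We now fix $t_0\ge R(L_0,M_0,0)$ so large that $\dot\beta_0\ge(2+c_*)/2$ on $[0,\infty)$.

\begin{prop}\label{prop-upper}
Let $b$ be a sub-solution, and $K_0=\max(a,\limsup_{t\to0}b(t))$. Then $b\le K_1+\beta_0$, where $K_1$ depends only on $K_0$ and the parameters. Moreover, for every admissible curve below $K_1+\beta_0$, we have
\be\label{lrupper}
\psi(t)\preceq\Theta_{M_0}(t,\cdot-K-\beta_0(t))\ \hbox{ for all $K\ge K_1$},\qquad Y(t)\le Ce^{K_1+\beta_0(t)}.
\ee
\end{prop}
{\bf Proof.} Let $\bar c=\limsup_{t\to\infty}b(t)/t$. We claim that if $2<c\le c'$, $c'>\bar c$ and $\Phi_-(c)+\Phi_+(c')>0$, then $b(t)\le K_0+ct$. Indeed, for $T>0$, the function $b(t)-ct-(c'-c)(t-T)_+$ tends to $-\infty$. If its supremum exceeded $K_0$, it would be attained at a positive time, where Lemma~\ref{lem-lines}(i) would contradict (\ref{touch}). The claim follows as $T\to\infty$.

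If $\bar c>c_*$, we may apply the claim with $c<\bar c<c'$ close to $\bar c$, which is absurd. Thus, $\bar c\le c_*$. Taking $c=c'\downarrow c_*$, we obtain
\be\label{rough}
b(t)\le K_0+c_*t.
\ee

Now use Lemma~\ref{lem-barrier} with $T=A=0$, $L=L_0$, $M=M_0$ and $\eta>0$. Set $K_1=K_0+1+r\log(R+t_0)$, so that $K_0+c_*t\le K_1+\beta(t)$ on $[0,R]$. By (\ref{rough}), we have $b-\beta\to-\infty$. If $K=\sup(b-\beta)>K_1$, this supremum is attained after the time $R$. Also, $\psi_0\preceq Q(0,\cdot-K-\beta(0))$, because the supports are ordered. Then (b) contradicts (\ref{touch}). Hence, $b\le K_1+\beta$, and letting $\eta\to0$ gives $b\le K_1+\beta_0$.

The first part of (\ref{lrupper}) follows from the last sentence in (a). It implies the second part, since $k_{M_0}\le0$ and $\dot\beta_0\ge(2+c_*)/2>2$.~$\Box$

\subsection{Convergence of the front and of the density}\label{sec-conv}

Let $b$ be an equilibrium. We now know that $u=b-\beta_0$ is bounded. Set $b_\infty=\liminf_{t\to\infty}u(t)$.

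{\bf Step 1. Long intervals on which $u$ is low.} We claim that, for all $\eps>0$ and $R>0$, there are arbitrarily large $T$ such that
\be\label{window}
u(t)\le b_\infty+\eps\quad\hbox{for $T\le t\le T+R$}.
\ee
Choose $s_n\to\infty$ with $u(s_n)\to b_\infty$, and define $\delta_n\to0$ by $\delta_n^2=u(s_n)-\inf_{t\ge s_n/2}u(t)+1/s_n$. Let $t_n$ minimize $u(t)+\delta_n|t-s_n|$ over $t\ge s_n/2$. Then $|t_n-s_n|\le\delta_n$, $u(t_n)\to b_\infty$, and
\[
u(t)\ge u(t_n)-\delta_n|t-t_n|\quad\hbox{for $t\ge s_n/2$}.
\]
Thus, Lemma~\ref{lem-lines}(iii) applies at $t_n$, with the slopes $c_*+\delta_n$ and $c_n'=\dot\beta_0(t_n)-\delta_n$, on a past interval of length $t_n-s_n/2\to\infty$. Together with $\Phi(c_*)=0$ and the reversed form of (\ref{touch}), it gives
\be\label{pclose}
0\le p_0(c_n')-p[b](t_n)\to0.
\ee
Suppose that $u(t_n+s)>b_\infty+\eps$ for some $s\in[1,R+1]$. If $n$ is large, then at the time $t_n+s$ the front is more than $\eps/2$ above the line of slope $c_n'$ through $(t_n,b(t_n))$. In (\ref{wrep}), a path that is within $\eps/2$ of this line at that time has been killed by the front. By the Markov property, we get
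\[
1-e^{-\nu(c_n')z}-w(t_n,b(t_n)+z)\ge e^{-Ds}\int_0^{\eps/2}q_s^{c_n'-2}(z,z')\big(1-e^{-\nu(c_n')z'}\big)dz'\ge\kappa z,\qquad0<z<1.
\]By (\ref{q}), the constant $\kappa>0$ depends on $\eps$ and $R$, but not on $n$ or $s$. This contradicts (\ref{pclose}) for large $n$. Hence, (\ref{window}) holds with $T=t_n+1$.

{\bf Step 2. The function $u$ stays low.} Fix $\eps>0$ and $L\ge\max(L_0,1/\eps)$. Set
\[
d_0=K_1-b_\infty\ge0,\qquad M=M_0+d_0,\qquad A=2d_0+L.
\]
Let $R=R(L,M,A)$, take $T\ge R$ as in (\ref{window}), and let $\beta$ and $Q$ be given by Lemma~\ref{lem-barrier}. We first check that
\be\label{restart}
\psi(T)\preceq Q(T,\cdot-K-\beta(T))\quad\hbox{for all $K\ge b_\infty+2\eps$}.
\ee
Let $d=(K_1-K+1/L)_+\le d_0$. By (\ref{lrupper}), it suffices to show that $Q(T,z)/\Theta_{M_0}(T,z-d)$ is non-decreasing for $z>d$. This ratio vanishes for $z\le A$. For $z>A$, its logarithmic derivative is
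\[
\Big[\frac1{z-A}-\frac1{z-d}\Big]+\big[k_M(T,z)-k_{M_0}(T,z-d)\big]-\frac{\dot\omega(T)}2e^{-z/L}.
\]
The first bracket is at least $(A-d_0)/z^2$. With $\hat T=T+t_0$, the second is at least
\[
\frac{d_0}{\hat T}\Big(\log\big(1+z\hat T^{-1/2}\big)-\frac12\Big)\ge-\frac{d_0}{z^2},
\]
as one sees by considering $z^2\ge\hat T$ and $z^2\le\hat T$ separately. The last term is at least $-L/z^2$, since $\dot\omega\le1/L$. The sum is non-negative by the choice of $A$, and (\ref{restart}) follows.

By (\ref{window}), we have $b-\beta\le b_\infty+2\eps$ on $[T,T+R]$. If $\eta>0$, then $b-\beta\to-\infty$. If the supremum of $b-\beta$ over $t\ge T$ exceeded $b_\infty+2\eps$, it would be attained after $T+R$. This is excluded by (\ref{restart}), Lemma~\ref{lem-barrier}(b) and (\ref{touch}). Letting $\eta\to0$, we conclude that
\be\label{stay}
b\le b_\infty+2\eps+\beta\le b_\infty+2\eps+\beta_0\quad\hbox{on $[T,\infty)$},
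\ee
where $\beta$ now corresponds to $\eta=0$. As $\eps$ is arbitrary, $u(t)\to b_\infty$, which is (\ref{front}).

{\bf Step 3. The density.} Let $f_t(z)=\psi(t,b(t)+z)$ and $\delta(t)=\max_{t/2\le s\le t}(u(t)-u(s))$, so that $\delta(t)\to0$. Lemma~\ref{lem-lines}(ii), (\ref{restart}), (\ref{stay}) and Lemma~\ref{lem-barrier}(a) give
\[
\Gamma_{c_*,t/2}(\cdot+\delta(t))\preceq f_t\preceq Q(t,\cdot-2\eps+o(1)).
\]
By Lemma~\ref{lem-barrier}(c), and since $\eps$ is arbitrary, $f_t$ converges weakly to $\psi_*$, and $\int e^zf_t\to\int e^z\psi_*$. The functions $f_t(z)/\Gamma_{c_*,t/2}(z+\delta(t))$ are monotone and converge weakly to a constant on $(0,\infty)$. Hence, they converge pointwise. Scheff\'e's lemma now gives (\ref{profile}). Since $Y=e^by$, the proof of Theorem~\ref{thm-main} is complete.~$\Box$

\subsection{The proof of Lemma~\ref{lem-barrier}}\label{sec-barrier}

We have $0<\dot\omega\le1/L$, $\ddot\omega\le0$ and $\hat t\ge\max(1+\tau,64M^2)$. We take $L_0$ and $R$ large, so that $\dot\beta$ stays in a small neighborhood of $c_*$. Below, constants denoted by $C$ do not depend on $L$, $M$, $A$, $T$, $\eta$ or $t_0$.

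{\bf Step 1. An explicit profile.} Set
\[
k=k_M+j,\qquad j=\frac{\dot\omega(t)}2\big(1-e^{-z/L}\big),\qquad Q_0(t,z)=z_+\exp\Big(-\frac{\dot\beta z}2+\int_0^zk\,dz'\Big).
\]
A direct computation shows that $Q_0(t,x-\beta(t))$ solves
\be\label{pot}
\phi_t=\phi_{xx}+P\phi,\qquad x>\beta(t),
\ee
with a potential that satisfies, in the variables $(t,z)$,
\[
P_z=\cN[k]-\frac{\ddot\beta}2,\qquad\cN[k]:=k_t-k_{zz}-2\Big(\frac kz\Big)_z-2kk_z.
\]
We claim that $P_z\ge0$. Note that $\cN[k]=\cN[k_M]+\cN[j]-2(k_Mj)_z$. The function $k_M$ is negative and decreasing in $z$, while $j$ is positive and increasing. Thus, the last term is non-negative. Next, with $\xi=z/\sqrt{\hat t}$ and $\chi(\xi)=\log(1+\xi)$, we have
\[
\cN[k_M]=\frac{M}{\hat t^2}\Big[\frac\xi2\chi'-\chi''-2\Big(\frac\chi\xi\Big)'\Big]-\frac{2M^2}{\hat t^{5/2}}\chi\chi'\ge\frac{M}{4\hat t^2}-\frac{M^2}{\hat t^{5/2}}\ge\frac{M}{8\hat t^2}\ge\frac{\ddot\beta_0}2.
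\]
We used that $\chi/\xi$ decreases and that $\xi\chi'/2-\chi''\ge1/4$. Finally, as $j/z$ decreases,
\[
\cN[j]-\frac{\ddot\omega}2\ge\frac12e^{-z/L}\Big(-\ddot\omega+\frac{\dot\omega}{L^2}-\frac{\dot\omega^2}{L}\Big)\ge0.
\]
This proves the claim. Each term in $P_z$ is bounded, so $P$ grows at most linearly in $z$. The same computation applies with $\omega\equiv0$, in which case $Q_0=\Theta_M$.

{\bf Step 2. The cut-off near the front.} If $A=0$, we set $h\equiv1$. Otherwise, let $h$ be the bounded solution of
\[
h_t=h_{zz}+\Big(\frac2z+2k\Big)h_z,\qquad h(T,z)=\Big(1-\frac Az\Big)_+,
\]
viewed as a radial equation in $\Rm^3$, where its drift is globally Lipschitz. In both cases, $0\le h\le1$, and $Q=Q_0h$ satisfies (\ref{QT}). Moreover, $Q(t,x-\beta(t))$ is a bounded solution of (\ref{pot}) that vanishes on the boundary. It is therefore given by the Feynman-Kac formula (\ref{fk}), and (a) follows from Lemma~\ref{lem-lr}.

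We claim that, if $R$ is large enough, then
\be\label{hest}
h(t,0)\ge\frac12,\qquad0\le h_z(t,z)\le CAz\tau^{-11/8},\qquad\hbox{for $\tau\ge R$}.
\ee
We may assume that $A>0$. On bounded time intervals, $h$ is Lipschitz in $\Rm^3$ and has bounded second derivatives near the origin. Hence, $U=h_z/z$ is bounded there. It satisfies
\[
U_t=U_{zz}+\Big(\frac4z+2k\Big)U_z+2\Big(k_z+\frac kz\Big)U,\qquad0\le U(T,z)\le\frac A{z^3}.
\]
For $n=3$ and $n=5$, let $Z^{(n)}$ solve
\[
dZ_s=\Big(\frac{n-1}{Z_s}+2k(t-s,Z_s)\Big)ds+\sqrt2\,dB_s,\qquad0\le s\le\tau.
\]
Since $2k(t-s,z)\ge-z/(\hat t-s)$, this process dominates the modulus of an $n$-dimensional Brownian bridge that reaches the origin at $s=\hat t$. At $s=\tau$, the bridge is Gaussian with covariance $2\sigma\,{\rm Id}$, where
\[
\sigma=\frac{\tau\hat T}{\hat t}\ge\frac12\min(\tau,\hat T),\qquad\hat T=T+t_0.
\]
Thus, $\Em[(Z^{(n)}_\tau)^{2-n}]\le C\sigma^{1-n/2}$, for any starting point. With $n=3$, we get $1-h\le CA\sigma^{-1/2}$, which gives the first part of (\ref{hest}). For the second part, note that
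\[
2\Big(k_z+\frac kz\Big)\le-\frac2{\hat t}+\frac{4M}{\hat t^{3/2}}+\frac{2\dot\omega}L.
\]
The exponential of the integral of the right side over $[T,t]$ is at most $C(\hat T/\hat t)^2(1+\tau)^{1/8}$. The Feynman-Kac formula with $n=5$ yields
\[
0\le U\le CA\big(\hat T/\hat t\big)^2(1+\tau)^{1/8}\sigma^{-3/2}\le CA\tau^{-11/8},
\]
and (\ref{hest}) is proved.

{\bf Step 3. The inequality at a contact point.} For $\tau\ge R$, write $Q(t,z)=h(t,0)ze^{-\dot\beta z/2+g(z)}$. By (\ref{hest}) and the definition of $k$,
\[
0\le g+\frac{z^2}{4\hat t}\le\eps z^2,\qquad g\le\log2+\frac{\dot\omega z}2,\qquad\hbox{where }\eps=\frac{\dot\omega}L+C(M+A)\tau^{-11/8}.
\]
These bounds imply (c), by dominated convergence. For large $R$, they also allow us to use Lemma~\ref{lem-exp}. At a contact time as in (b), that lemma, (a) and (\ref{Sy}) give
\be\label{past}
\zeta S[b](t)-\gamma y[b](t)\ge\Phi_-(\dot\beta)+\frac{3\Lambda(\dot\beta)}{2\hat t}-C(\eps+\tau^{-2}).
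\ee

To estimate $p[b](t)$, let $\eps'=D^{-3/2}\sup_{s\ge t}|\ddot\beta(s)|\le C\tau^{-2}$, and consider
\[
\underline w(s,x)=(1-\eps')\big(1-e^{-\nu(\dot\beta(s))z}\big),\qquad z=x-K-\beta(s)>0,\quad s\ge t.
\]
Since $|\nu'|\le\nu/\sqrt D$, we have
\[
\underline w_s+\underline w_{xx}+2\underline w_x+D(1-\underline w)=D\eps'+(1-\eps')\nu'(\dot\beta)\ddot\beta\,ze^{-\nu(\dot\beta)z}\ge0.
\]
As $D>0$, the maximum principle for bounded functions applies on the infinite time interval, and $w\ge\underline w$. Hence, $p[b](t)\ge p_0(\dot\beta(t))-C\tau^{-2}$.

We add this to (\ref{past}) and expand around $c_*$, using $\dot\beta=c_*-r/\hat t+\dot\omega$. The terms of order $1/\hat t$ cancel, by (\ref{r}). What remains is
\[
\cH[b](t)-\zeta_0\dot\beta(t)\ge\Big(\Phi'(c_*)-\frac CL\Big)\dot\omega-C(M+A)\tau^{-11/8}.
\]
We choose $L_0$ so that $C/L_0\le\Phi'(c_*)/2$. Since $\dot\omega\ge(1+\tau)^{-5/4}/(4L)$ and $5/4<11/8$, the right side is positive for all $\tau\ge R$, once $R$ is large enough. This proves (b).~$\Box$

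\section{Construction of an equilibrium}\label{sec-exist}

We prove Theorem~\ref{thm-exist} by Perron's method, in the spirit of~\cite{Ishii}. We take the largest sub-solution among the curves with a bounded slope, and show that it does not feel this bound. By translation, we may assume that $\psi_0=\delta_0$.

\subsection{Bounds on the sub-solutions}

The curve $\underline b=\ell_0-K_2$ is a sub-solution if $K_2$ is large. For $t\ge T_1$, this follows from (\ref{lowerbar}). On $(0,T_1]$, the function $p[\underline b]$ is bounded and does not depend on $K_2$. For $K_2\ge2$, Proposition~\ref{prop-comp} bounds $S[\underline b]$ by its value for $K_2=2$. The latter is bounded on $(0,T_1]$, since the initial mass is away from the front. Finally, $Y\ge1$, so $y[\underline b]\to\infty$ uniformly on this interval as $K_2\to\infty$. We fix such a $K_2$.

Let $\cS$ be the set of sub-solutions $b\ge\underline b$ with $\limsup_{t\to0}b(t)<0$. By Proposition~\ref{prop-upper}, they all satisfy $b\le K_1+\beta_0$ and $y[b]\le C$. Therefore, $\zeta S[b]\le\zeta_0\dot b+C$, and integration gives $m(1)\ge1/C$. For $t\le1$, it follows that
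\[
Y(t)\le1+\frac{\Em|e^{X_t}-1|}{m(t)}\le1+C\sqrt t.
\]
On the other hand, Proposition~\ref{prop-eq} shows that $\cC\le I\le(Y-e^b)/D$ for a sub-solution. That is,
\[
e^b\le\frac{\gamma}{1+\zeta_0D}Y,\qquad\hbox{where }\frac{\gamma}{1+\zeta_0D}<1.
\]
Hence, there is a Lipschitz curve $\bar b\le K_1+\beta_0$ on $[0,\infty)$, with $\bar b(0)<0$, that lies above every element of $\cS$.

Every admissible curve between $\underline b$ and $\bar b$ satisfies
\be\label{unif}
y[b]\le C,\qquad\int(x-b(t))\psi(t,x)dx\ge\kappa_0>0,
\ee
with constants independent of $b$ and $t$. The first bound is (\ref{lrupper}). For the second, choose $R_0>0$ so that $\bar b\le\bar b(0)/2$ on $[0,R_0]$. For $t\le R_0$, Lemma~\ref{lem-lr} with $b_1\equiv-\infty$ shows that $\psi(t)$ has a non-negative mean, which suffices. For $t\ge R_0$, we use Lemma~\ref{lem-lines}(ii) and $\dot{\underline b}\le c_*$. They show that $\psi(t,b(t)+z)$ dominates the restriction of $\Gamma_{c_*,R_0}(z+d)$ to $z>0$, where $d=b(t)-\underline b(t)$ is bounded.

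\subsection{The largest sub-solution}

Let $\cL_K$ be the set of locally Lipschitz curves on $(0,\infty)$ such that, almost everywhere,
\[
G_K(t,b)\le\dot b\le K,\qquad G_K(t,b):=\min\Big(-K,\frac{b-K}{2t}\Big).
\]
We take $K>c_*$ large, depending only on the constants above. In particular, $\underline b$ and $\bar b$ belong to $\cL_K$.

By Proposition~\ref{prop-comp}, the set $\cS\cap\cL_{2K}$ is closed under the maximum of two curves. Its pointwise supremum $b^*$ is therefore a locally uniform limit of an increasing sequence in this set. By Lemma~\ref{lem-cont}, we have $b^*\in\cS\cap\cL_{2K}$.

\begin{lem}\label{lem-slope}
If $K$ is large enough, then $b^*\in\cL_K$.
\end{lem}
{\bf Proof.} For $s>0$, let $\theta_s\in\cL_K$ be the curve through $(s,b^*(s))$ that has slope $K$ before $s$ and solves $\dot\theta=G_K(t,\theta)$ after $s$. Then $b=\sup_s\theta_s$ is the smallest curve in $\cL_K$ above $b^*$. In particular, $b\le\bar b$, and (\ref{unif}) holds for $b$. By the maximality of $b^*$, it suffices to show that $b$ is a sub-solution. Almost everywhere on the set $\{b=b^*\}$, the required inequality follows from Proposition~\ref{prop-comp}.

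Consider a time $t$ with $b(t)>b^*(t)$, at which $b$ is differentiable. We have $\theta_s(t)\to-\infty$ as $s\to\infty$, because $K>c_*$. The same is true as $s\to0$, because $\theta_s(t)\le K+(b^*(s)-K)\sqrt{t/s}$ for $s<t$. Thus, $b(t)=\theta_s(t)$ for some $s\ne t$. It follows that $b=\theta_s$ on the interval $J$ between $s$ and $t$, and that $\cH[b](s)\le\cH[b^*](s)$.

We compare two times $t_1<t_2=\sigma^2t_1$ in $J$ by means of the rescaled curve $b_\sigma(t')=b(\sigma^2t')/\sigma$. It satisfies
\be\label{scale}
b_\sigma(t')-b(t')=\int_1^\sigma E(v^2t')\frac{dv}{v^2},\qquad E(t'):=2t'\dot b(t')-b(t').
\ee
By Brownian scaling, the density for $b_\sigma$ at the time $t_1$, seen from its front, is $\sigma f(\sigma z)$, where $f(z)=\psi(t_2,b(t_2)+z)$.

{\bf Case 1: $t<s$.} Here, $\dot b=K$ on $J$, while $\dot b\le K$ everywhere. Hence, for all $v>0$,
\[
b(t_2+v)-b(t_2)\le b(t_1+v)-b(t_1),
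\]
and $p[b]$ is non-decreasing on $J$.

Next, we have $E(t')\le Kt'+N(t')$, with equality on $J$, where $N(t')=Kt'-b(t')$ is positive and non-decreasing. By (\ref{scale}), there is $d>0$ such that the curve $b_\sigma(t')-K(\sigma-1)t'-d$ lies below $b$ on $(0,t_1]$ and meets it at $t_1$. We attach to this curve the initial condition $\delta_{-d}\preceq\delta_0$. By the Cameron-Martin formula, its density at $t_1$, seen from the front, is proportional to $e^{K(\sigma-1)z/2}f(\sigma z)$. Proposition~\ref{prop-comp}, Jensen's inequality and (\ref{unif}) give
\[
S[b](t_1)\le\sigma^2\exp\Big(-\frac{K\kappa_0(\sigma-1)}{2\sigma}\Big)S[b](t_2)\le S[b](t_2),
\]
if $\sigma\le2$ and $K\kappa_0\ge8$. Thus, $S[b]$ is also non-decreasing on $J$.

To the right of $s$, we have $b^*\le b\le b^*(s)+K(\cdot-s)$. Therefore, (\ref{touch}) gives $\cH[b](s)\le\zeta_0K$. It follows that $S[b]\le K+C$ at $s$, and hence on $J$. By (\ref{ident}) and (\ref{unif}),
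\[
\dot y\le(1-K)y+(K+C)(y-1)\le-K+C'<0\quad\hbox{on $J$}.
\]
We conclude that $\cH[b](t)\le\cH[b](s)\le\zeta_0K=\zeta_0\dot b(t)$.

{\bf Case 2: $s<t$.} If $\zeta_0>0$, then $\dot b^*\ge-\gamma y[b^*]/\zeta_0>-K$. Then $\theta_s\le b^*$ after $s$, and this case does not occur. Suppose that $\zeta_0=0$. Along any curve in $\cL_K$, the function $G_K(t',b(t'))$ is non-decreasing, while
\[
2t'G_K(t',b(t'))-b(t')=-\max\big(2Kt'+b(t'),K\big)
\]
is negative and non-increasing. Both facts follow by differentiation from $\dot b\ge G_K$, which is an equality on $J$. As in Case 1, the first fact shows that $p[b]$ is non-increasing on $J$. By the second fact and (\ref{scale}), there is $d>0$ such that $b_\sigma+d$ lies above $b$ on $(0,t_1]$ and meets it at $t_1$. Since $\delta_0\preceq\delta_d$, we get $\sigma^2S[b](t_2)\le S[b](t_1)$. Finally, $y[b]$ increases on $J$, by (\ref{ident}). Hence, $\cH[b](t)\le\cH[b](s)\le0$.~$\Box$

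\subsection{The end of the proof of Theorem~\ref{thm-exist}}

Suppose that $b^*$ is not an equilibrium. Then it has a derivative $c$ at some time $t_1$, with $\zeta_0c>\cH[b^*](t_1)$. For a small $\delta>0$, set
\[
\varphi(t)=b^*(t_1)+c(t-t_1)-\delta|t-t_1|.
\]
On a small closed interval $J$ centered at $t_1$, we have $\zeta_0(c-\delta)>\cH[b^*]$, and $\varphi<b^*$ except at $t_1$. Define $b_\eps=\max(b^*,\varphi+\eps)$ on $J$, and $b_\eps=b^*$ elsewhere. By Lemma~\ref{lem-slope}, this curve belongs to $\cL_{2K}$ if $\delta$, $J$ and $\eps$ are small enough.

For small $\eps$, it is also a sub-solution. This follows from Lemma~\ref{lem-cont} on the set where $b_\eps>b^*$, and from Proposition~\ref{prop-comp} elsewhere. Since $b_\eps(t_1)>b^*(t_1)$, this contradicts the maximality of $b^*$. Thus, $b^*$ satisfies (\ref{eq}), and is an equilibrium by Proposition~\ref{prop-eq}.~$\Box$

\appendix

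\section{The derivative formulation of the model}\label{app-deriv}

Let $V$ solve (\ref{V}), with $|V_x|\le Ce^x$. Differentiating the Bellman equation in $x$ gives the second equation in (\ref{sys}), and smooth pasting becomes the Dirichlet condition for $w$. An integration by parts gives
\[
\int V\psi\,dx-V(t,b(t))=\int_{b(t)}^\infty V_xF\,dx=I(t),
\]
so value matching is (\ref{match}).

Conversely, given an equilibrium, extend $w$ by zero to the left of the front, and set
\[
V(t,x)=\int_t^\infty e^{-\rho(s-t)}e^{b(s)}\big(1+p[b](s)\big)ds+\frac1D\int_{-\infty}^xe^{x'}w(t,x')dx'.
\]
The first term is the stopping reward that makes $b$ optimal; compare with~\cite{KS}. By (\ref{eq}), we have $e^b(1+p)\le\gamma Y+\zeta_0(\dot b-\rho)e^b$. Hence, by Theorem~\ref{thm-main}, this term is finite if $c_*<\rho$, which is the usual requirement that the discount rate exceed the growth rate. The expression $\rho V-V_t-V_{xx}-e^x$ vanishes for $x>b(t)$, and equals $e^b(1+p)-e^x>0$ for $x<b(t)$. Moreover, $V\ge\int V\psi\,dx-\cC$, with equality exactly for $x\le b(t)$. Thus, $V$ solves the obstacle problem of an individual firm. The condition $c_*<\rho$ is needed only for this interpretation.

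\section{The balanced growth paths}\label{app-bgp}

We prove Proposition~\ref{prop-bgp}. For $c>2$, let $\mu=c/2-1$ and $y_0=(1+1/\mu)^2$. Then $p_0(c)=1/(\mu+\sqrt{\mu^2+D})$, and
\[
\Phi(c)=(\mu^2+D)y_0\Big[\zeta_1+\frac{\zeta_0}{y_0}-H(\mu)\Big],
\]
where
\[
H(\mu)=\frac{1}{\mu^2+D}\cdot\frac{2\mu+1}{(1+\mu)^2}\cdot\Big(1-\frac{\mu}{2\mu+1}\cdot\frac{\mu}{\mu+\sqrt{\mu^2+D}}\Big).
\]
Each of the three factors in $H$ is positive and has a negative derivative, while $1/y_0$ increases. Hence, the expression in the square brackets has a positive derivative. It goes from $\zeta_1-1/D<0$ at $\mu=0$ to $\zeta>0$ at infinity. This proves the statement about $\Phi$.

The profile of a balanced growth path solves $\Psi''+c\Psi'+S\Psi=0$, with $\Psi(0)=0$. It is positive and has a finite output exactly when both roots of $\lambda^2-c\lambda+S$ are real and larger than one. This means that $c>2$ and $c-1<S\le c^2/4$. In that case, $y=S/(S-c+1)$. The proof of Proposition~\ref{prop-eq} applies to these profiles, and reduces (\ref{match}) to
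\[
\Phi_+(c)+\zeta S-\frac{\gamma S}{S-c+1}=0.
\]
As $S$ goes from $c-1$ to $c^2/4$, the left side increases from $-\infty$ to $\Phi(c)$. A solution therefore exists if and only if $c\ge c_*$. For $c=c_*$, it is $S=c_*^2/4$, and $\Psi=\psi_*$.~$\Box$

\begin{thebibliography}{99}
\bibitem{ABLLM} Y. Achdou, F. Buera, J.-M. Lasry, P.-L. Lions and B. Moll, Partial differential equation models in macroeconomics, Phil. Trans. R. Soc. A 372, 2014.
\bibitem{BBH} J. Benhabib, \'E. Brunet and M. Hager, Innovation and imitation, Pure Appl. Funct. Anal. 6, 2021.
\bibitem{BPT} J. Benhabib, J. Perla and C. Tonetti, Reconciling models of diffusion and innovation: a theory of the productivity distribution and technology frontier, Econometrica 89, 2021.
\bibitem{BNRR} H. Berestycki, A. Novikov, J.-M. Roquejoffre and L. Ryzhik, Diffusion of knowledge and the lottery society, arXiv preprint, September 2024.
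\bibitem{BBHR} J. Berestycki, \'E. Brunet, S. Harris and M. Roberts, Vanishing corrections for the position in a linear model of FKPP fronts, Comm. Math. Phys. 349, 2017.
\bibitem{BBP} J. Berestycki, \'E. Brunet and S. Penington, Global existence for a free boundary problem of Fisher-KPP type, Nonlinearity 32, 2019.
\bibitem{BPTo} J. Berestycki, S. Penington and O. Tough, Convergence and front position for an FKPP-type free boundary problem, preprint.
\bibitem{Bertucci} C. Bertucci, Optimal stopping in mean field games, an obstacle problem approach, J. Math. Pures Appl. 120, 2018.
\bibitem{Bramson} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, Mem. Amer. Math. Soc. 44, 1983.
\bibitem{CDD} A. Cosso, L. D'Andolfi and R. Dumitrescu, A new probabilistic approach for mean field games of optimal stopping, arXiv:2607.21062.
\bibitem{Hofer} F. H\"ofer, Convergence of potential mean-field games via Lyapunov methods, arXiv:2604.17639.
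\bibitem{Ishii} H. Ishii, Perron's method for Hamilton-Jacobi equations, Duke Math. J. 55, 1987.
\bibitem{Karlin} S. Karlin, Total Positivity, Stanford University Press, 1968.
\bibitem{KS} T. Kruse and P. Strack, An inverse optimal stopping problem for diffusion processes, Math. Oper. Res. 44, 2019.
\bibitem{LSU} O. Ladyzhenskaya, V. Solonnikov and N. Ural'tseva, Linear and Quasilinear Equations of Parabolic Type, American Mathematical Society, 1968.
\bibitem{LM} R. Lucas and B. Moll, Knowledge growth and the allocation of time, J. Polit. Econ. 122, 2014.
\bibitem{Lut07} E. Luttmer, Selection, growth, and the size distribution of firms, Quart. J. Econ. 122, 2007.
\bibitem{Lut12} E. Luttmer, Eventually, noise and imitation implies balanced growth, Federal Reserve Bank of Minneapolis Working Paper 699, 2012.
\bibitem{MSM} S. Mart\'inez and J. San Mart\'in, Quasi-stationary distributions for a Brownian motion with drift and associated limit laws, J. Appl. Probab. 31, 1994.
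\bibitem{PRV} G. Papanicolaou, L. Ryzhik and K. Velcheva, Traveling waves in a mean field learning model, Nonlinearity 34, 2021.
\bibitem{PT} J. Perla and C. Tonetti, Equilibrium imitation and growth, J. Polit. Econ. 122, 2014.
\bibitem{PTW} J. Perla, C. Tonetti and M. Waugh, Equilibrium technology diffusion, trade, and growth, Amer. Econ. Rev. 111, 2021.
\bibitem{PR} A. Porretta and L. Rossi, Traveling waves for a nonlocal KPP equation and mean-field game models of knowledge diffusion, Ann. Inst. H. Poincar\'e C 39, 2022.
\end{thebibliography}

\end{document}
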